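\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\h}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Ev}{\mathcal{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\thres}{th}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{The uniformity threshold of a Berge clique is a Ramsey number}
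\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $F$, let $\ex_r(n,F)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices with no Berge-$F$. The uniformity threshold $\thres(F)$ is the least $r_0$ such that $\ex_r(n,F)=o(n^2)$ for every $r\ge r_0$. Gr\'osz, Methuku and Tompkins proved that $(s-1)^2+1\le\thres(K_s)\le R(K_s,K_s\setminus e)$, and Gerbner asked whether uniformity thresholds can grow exponentially.

We prove that $\thres(K_s)=R(K_s,K_s\setminus e)$ for every $s\ge7$, so they can. More generally, we identify $\thres(F)$ with a Ramsey number for a class of graphs that includes all complete multipartite graphs with at least seven parts, as well as almost all graphs.
\end{abstract}

\section{Introduction and main results}

The $2$-shadow $\Gamma(\h)$ of a hypergraph $\h$ is the graph formed by the pairs that lie in some hyperedge. Following Gerbner and Palmer \cite{GP}, we say that $\h$ contains a \emph{Berge-$F$} if the edges of some copy of $F$ in $\Gamma(\h)$ can be assigned distinct hyperedges containing them. We write $\ex_r(n,F)$ for the largest number of hyperedges in an $n$-vertex $r$-uniform hypergraph with no Berge-$F$.

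Gerbner and Palmer \cite{GP} showed that $\ex_r(n,F)=O(n^2)$ when $r\ge\abs{V(F)}$. Gr\'osz, Methuku and Tompkins \cite{GMT} found that the growth becomes subquadratic once $r$ is large enough, and introduced the \emph{uniformity threshold}
\[
\thres(F)=\min\{r_0\ge2:\ex_r(n,F)=o(n^2)\text{ for all }r\ge r_0\}.
\]
Let $F\setminus e$ be $F$ with the edge $e$ removed and all vertices kept, and let $R$ denote the two-color Ramsey number. For a graph with clique number $\omega(F)\ge3$, the main results of \cite{GMT} give
\begin{equation}\label{old}
(\omega(F)-1)^2+1\le\thres(F)\le R(F,F\setminus e).
\end{equation}
In particular $\thres(K_3)=5$. Gerbner \cite{Gerbner} lowered the upper bound to $R(K_{\chi(F)},F\setminus e)$ and determined the threshold of fans, books, even wheels other than $K_4$, and large generalized books. For cliques his bound coincides with \eqref{old}, and all the lower bounds in \cite{GMT,Gerbner} are at most quadratic in $\abs{V(F)}$. He posed, as the main question on the subject, whether $\thres(F)$ can be exponential in $\abs{V(F)}$.

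Our first theorem shows that for cliques the upper bound is the exact answer.

\begin{thm}\label{clique}
For every $s\ge7$, we have
\[
\thres(K_s)=R(K_s,K_s\setminus e).
\]
\end{thm}

Thus $\thres(K_s)$ lies between the consecutive diagonal Ramsey numbers $R(K_{s-1},K_{s-1})$ and $R(K_s,K_s)$. The classical estimates \cite{Erdos,ES} give $2^{(s-1)/2}\le\thres(K_s)\le4^s$, which answers Gerbner's question. Since a Berge-$F$ contains a Berge-$K_{\omega(F)}$, the lower bound in \eqref{old} also improves to $R(K_{\omega(F)},K_{\omega(F)}\setminus e)$ whenever $\omega(F)\ge7$.

Theorem~\ref{clique} is a special case of a result for a wider class of graphs.

\begin{defn}
Let $R^*(F)$ be the least $r$ such that every red-blue coloring of the edges of $K_r$ contains a red homomorphic image of $F$, or a blue copy of $F\setminus e$ for some edge $e$.

We call $F$ \emph{$K_7$-connected} if every vertex and every edge of $F$ lies in a $7$-clique, and any two $7$-cliques are joined by a sequence of $7$-cliques in which consecutive members share at least three vertices.
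\end{defn}

Note that $R^*(K_s)=R(K_s,K_s\setminus e)$. The following bound is implicit in Gerbner's work, and we recall the argument in Section~\ref{upper}.

\begin{prop}[Gerbner \cite{Gerbner}]\label{upperbound}
For every graph $F$ with at least two edges, we have $\thres(F)\le R^*(F)$.
\end{prop}

\begin{thm}\label{general}
Let $F$ be $K_7$-connected. Then $\ex_r(n,F)=\Theta(n^2)$ for $\abs{V(F)}\le r<R^*(F)$, and
\[
\thres(F)=R^*(F).
\]
\end{thm}

A complete multipartite graph with at least seven parts is $K_7$-connected, since one can move between its $7$-cliques by exchanging one vertex at a time. So is any graph in which every set of at most $14$ vertices has a $K_7$ in its common neighborhood. The random graph with edge probability $1/2$ has this property with high probability, so Theorem~\ref{general} applies to almost all graphs. Some hypothesis on $F$ is needed: results of Gy\H ori and Lemons \cite{GL} give $\thres(C_5)=3$, whereas $R^*(C_5)\ge5$.

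The upper bounds come from coloring the pairs inside a hyperedge red or blue according to whether they lie in few or in many hyperedges. In the constructions of \cite{GMT} the blue pairs form disjoint cliques. We give a construction for an arbitrary coloring. If the pairs of $[r]=\{1,\dots,r\}$ are colored and a hypergraph has parts $V_1,\dots,V_r$, then a pair with one vertex in $V_i$ and one in $V_j$ receives the color of $\{i,j\}$.

\begin{thm}\label{rigid}
Fix $r\ge7$ and a red-blue coloring of the pairs of $[r]$ with at least one blue pair. For all large $n$ there are $r$-partite $r$-uniform hypergraphs $\h\subseteq\G$ on at most $n$ vertices, with $\abs{\h}=\Omega(n^2)$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A hyperedge of $\h$ shares no red pair with any other hyperedge of $\G$.
\item Two distinct hyperedges of $\G$ share at most two vertices.
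\item If $K$ is a $7$-clique in $\Gamma(\h)$ and $g\subset K$ is a blue pair, then $K\setminus g$ is contained in a hyperedge of $\G$.
\end{enumerate}
\end{thm}

The construction starts from the linear hypergraph of \cite{GMT} and borrows two ideas from the study of Ruzsa--Szemer\'edi graphs. The first, due to Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLNRRS}, is to recognize a codeword from inner products confined to short intervals modulo a period. The second is the dense version of Behrend's sphere argument \cite{Behrend} developed by Fox and Loh \cite{FL} and by Alon, Moitra and Sudakov \cite{AMS}, in which quadratic quantities only need to be close to their means.

We deduce Theorems~\ref{clique} and~\ref{general} in Section~\ref{lower}, and prove Theorem~\ref{rigid} in Sections~\ref{construction} and~\ref{cliques}. The formula in Theorem~\ref{clique} also holds for $s=3$ by \cite{GMT}. Our proof needs five vertices besides the blue pair, so it leaves three cliques undecided.

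\begin{ques}
Is $\thres(K_s)=R(K_s,K_s\setminus e)$ for $s=4,5,6$?
\end{ques}

\section{Upper bound --- Proof of Proposition~\ref{upperbound}}\label{upper}

We use the following consequence of the graph removal lemma.

\begin{lem}[Gerbner {\cite[Corollary 2.3 and Proposition 2.5]{Gerbner}}]\label{light}
Let $F$ be a subgraph of a blowup of a graph $G$, and fix $t$ and $r\ge\abs{V(F)}$. In an $n$-vertex $r$-uniform hypergraph with no Berge-$F$, only $o(n^2)$ hyperedges contain a copy of $G$ each of whose edges lies in fewer than $t$ hyperedges.
\end{lem}

Let $r\ge R^*(F)$. The all-blue coloring shows that $r\ge\abs{V(F)}$. In an $r$-uniform hypergraph with no Berge-$F$, color a pair red if it lies in fewer than $\abs{E(F)}$ hyperedges, and blue otherwise. No hyperedge contains a blue $F\setminus e$, since we could assign that hyperedge to $e$ and greedily assign other hyperedges to the blue edges. So every hyperedge contains a red copy of one of the finitely many homomorphic images of $F$. By Lemma~\ref{light}, there are $o(n^2)$ hyperedges.\qed

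\section{Lower bound --- Proof of Theorems~\ref{clique} and~\ref{general}}\label{lower}

It suffices to prove Theorem~\ref{general}. Coloring the edges at one vertex of $K_{\abs{V(F)}}$ red and the others blue shows that $R^*(F)>\abs{V(F)}$. By Proposition~\ref{upperbound} and the bound of Gerbner and Palmer, it remains to show that $\ex_r(n,F)=\Omega(n^2)$ for $\abs{V(F)}\le r<R^*(F)$.

Color the pairs of $[r]$ with no red homomorphic image of $F$ and no blue $F\setminus e$ for any $e$. Some pair is blue because $r\ge\abs{V(F)}$. Take $\h\subseteq\G$ from Theorem~\ref{rigid}, and suppose that the edges of a copy of $F$ in $\Gamma(\h)$ are assigned distinct hyperedges of $\h$. By (a), the hyperedge assigned to a red edge is the only hyperedge of $\G$ containing it. Hence
\begin{equation}\label{onered}
\text{every hyperedge of $\G$ contains at most one red edge of $F$.}
\end{equation}

\begin{claim}\label{seven}
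If a $7$-clique $K$ of $F$ has a blue edge, then it has at most one red edge and is contained in a hyperedge of $\G$.
\end{claim}
\begin{proof}
Let $g$ be a blue edge of $K$. By (c) and \eqref{onered}, $K\setminus g$ spans at most one red edge. Suppose that $K$ has at least two red edges. Choose two of them, including the one inside $K\setminus g$ if there is one. They cover at most three vertices of $K\setminus g$, and two uncovered vertices of $K\setminus g$ form a blue edge $g'$. Now $K\setminus g'$ spans two red edges, contradicting (c) and \eqref{onered}.

So $K$ has at most one red edge, and thus it has two disjoint blue edges $g_1,g_2$. The hyperedges of $\G$ containing $K\setminus g_1$ and $K\setminus g_2$ share three vertices. By (b) they coincide, and this hyperedge contains $K$.
\end{proof}

Mapping each vertex to the index of its part is a homomorphism from $F$ to $K_r$, so $F$ has a blue edge. Claim~\ref{seven} applies to a $7$-clique $K$ containing this edge. If another $7$-clique shares three vertices with $K$, then it has a blue edge too, and by Claim~\ref{seven} and (b) it lies in the same hyperedge of $\G$. Since $F$ is $K_7$-connected, all of $F$ lies in this hyperedge. The vertices of $F$ are therefore in distinct parts, and by \eqref{onered} at most one edge is red. This gives a blue $F\setminus e$ in $K_r$, a contradiction.\qed

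\section{The construction --- Proof of Theorem~\ref{rigid}(a) and (b)}\label{construction}

We first describe the idea. A hyperedge is essentially a line $i\mapsto\xi+i\eta$, taken in each of several copies of $\Fp^N$. Every blue pair has a copy in which its two points are made to coincide and are then separated by a small vector $u$, the \emph{twist}. The twist is a codeword recording an $O(N)$-bit summary of the hyperedge. We will force the common neighbors of a blue pair to agree with this summary, and the summary is detailed enough that a clique of such neighbors must lie on a twisted line.

The summary has to describe the twisted coordinates as well, so the hyperedges are the solutions of a fixed-point condition. We choose this condition at random and show that it has enough solutions.

\subsection{Notation and parameters}

A \emph{layer} is a set $f\subset[r]$ which is a singleton or a blue pair. Put $\alpha_i^f=i$ for $i\ne\max f$, and $\alpha^f_{\max f}=\min f$. Thus two distinct indices have the same value of $\alpha^f$ only if they form the pair $f$. We omit the superscript when the layer is clear.

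A triple $T\subset[r]$ is \emph{proper} for $f$ if $\alpha^f$ is injective on $T$. Fix a cyclic order $c\mapsto c'\mapsto c''$ on each triple, and put $\lambda_c=\alpha_{c'}-\alpha_{c''}$. For a proper triple we have $0<\abs{\lambda_c}<r$. If $p>r$ is prime, then vectors $v_c$ over $\Fp$ satisfy
\begin{equation}\label{line}
\sum_{c\in T}\lambda_cv_c=0\quad\Longleftrightarrow\quad\text{there are $\xi,\eta$ with $v_c=\xi+\alpha_c\eta$ for all $c\in T$.}
\end{equation}

A \emph{system} is a tuple $\sigma=(g,f,T,j)$, where $g$ is a blue pair, $f$ is a layer, $T$ is a triple proper for $f$ and disjoint from $g$, and $j\in\{0,\dots,34\}$. We say that $g$ \emph{owns} $\sigma$. A \emph{block} is either a system or a pair $(g,c)$ with $g$ blue and $c\in[r]\setminus g$. Let $\LL$, $\Sy$ and $\B$ be the sets of layers, systems and blocks, and let $\ell=\abs{\B}$.

Let $C_0\ge1$ be the absolute constant of Lemma~\ref{tiles} below, and define the constants
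\[
C=24C_0\abs{\Sy},\quad C'=20C(\abs{\Sy}+\abs{\LL}),\quad Q=\lceil6\exp(C'\ell)\rceil,\quad \varepsilon=\frac1{600r^2Q^2\ell}.
\]
For a multiple $N=\ell m$ of $\ell$, put $d=\lceil2CN/\log N\rceil$ and $\kappa=\abs{\LL}N+\abs{\Sy}d$. Given a large $n$, take the largest such $N$ with $rN^{3\kappa}\le n$. Increasing $N$ by $\ell$ changes $\kappa\log N$ by $O(\log N)$, so $X=(n/r)^{1/\kappa}$ equals $(1+o(1))N^3$. By the theorem of Baker, Harman and Pintz \cite{BHP}, there is a prime $p\in[X-X^{0.525},X]$. As $\kappa X^{-0.475}=o(1)$, the number $n_0=p^\kappa$ satisfies $(1-o(1))n\le rn_0\le n$. Set
\[
L=\Fp^N,\quad W=\Fp^d,\quad M=\lfloor N^{1/12}\rfloor,\quad \Delta=M^{34},\quad \tau=rQ\Delta,\quad \gamma=\Bigl\lfloor\frac{p}{20rQ^2N}\Bigr\rfloor.
\]
Then
\begin{equation}\label{sizes}
p=(1+o(1))M^2\Delta,\qquad p^2M\sqrt N=o(\Delta^2N),\qquad e^{3CN}\le\abs{W}\le e^{7CN}.
\end{equation}

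We identify $\Fp$ with the integers in $(-p/2,p/2)$. Absolute values and Euclidean norms refer to these representatives. We divide the $N$ coordinates of $L$ into $\ell$ groups of size $m$, indexed by the blocks, and write $v[\beta]$ for the part of $v\in L$ in group $\beta$.

\subsection{Three auxiliary lemmas}

\begin{lem}\label{code}
There is a set $\Code\subseteq[Q]^m$ of at least $e^{C'N}$ vectors, all of the same norm, such that $\norm{v-v'}^2\ge m$ for distinct $v,v'\in\Code$.
\end{lem}
\begin{proof}
At least $Q^m/(Q^2m)$ vectors in $[Q]^m$ have a common norm. The number of $v\in\Z^m$ with $\norm{v}^2<m$ is at most $e^m(\sum_{t\in\Z}e^{-t^2})^m\le5^m$. A greedy choice gives $\abs{\Code}\ge(Q/5)^m/(Q^2m)\ge e^{C'N}$.
\end{proof}

\begin{lem}\label{hash}
There is a linear map $\Lambda:L\to W$ with the following property. If $\Lambda\delta=0$ and $\norm{M^j\delta}^2\le\Delta^2N$ for all $0\le j\le34$, where $M^j\delta$ is computed in $L$, then $\delta=0$.
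\end{lem}
\begin{proof}
For $t\in\Fp$ put $q(t)=\sum_j\abs{M^jt}^2/\Delta^2$, with the products taken in $\Fp$. If $\Delta\abs{t}<p/2$, then $q(t)\ge t^2$. Otherwise the largest $j$ with $M^j\abs{t}<p/2$ satisfies $M^j\abs{t}\ge p/(2M)$, so $q(t)=\Omega(M^2)$. Hence
\[
\sum_{t\in\Fp}e^{-q(t)}\le2+pe^{-\Omega(M^2)}\le3.
\]
If $\delta$ satisfies the norm conditions, then the sum of $q$ over its coordinates is at most $35N$. So there are at most $e^{35N}3^N<\abs{W}$ such vectors. A random linear map sends a given nonzero vector to $0$ with probability $1/\abs{W}$, and the union bound finishes the proof.
\end{proof}

The next lemma controls the carries in addition modulo $p$. The \emph{entropy} of a partition of a finite set is the average, over all points, of $\log(1/\dens P)$, where $P$ is the part containing the point and $\dens$ denotes density.

\begin{lem}\label{tiles}
There is an absolute constant $C_0$ such that for every odd prime $p$ and integer $1\le\tau\le p/(\log p)^2$ there are partitions $\Pi,\Pi'$ of $\Fp^2$, of entropy at most $C_0$, with the following properties. We call the parts of $\Pi$ \emph{tiles}.
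\begin{enumerate}[label=\textup{(\roman*)}]
\item Every tile is a product set. A tile with more than one point has a \emph{carry} $k\in\{-1,0,1\}$, such that $\abs{x+y-kp}<p/2-\tau$ holds in $\Z$ for all its points $(x,y)$.
\item If two points lie in the same part of $\Pi'$, then their translates by any one vector in $\{-\tau,\dots,\tau\}^2$ lie in the same tile.
\end{enumerate}
\end{lem}
\begin{proof}
Start with the whole square. As long as some rectangle has more than one point and contains a point with $\bigl|\abs{x+y}-p/2\bigr|\le\tau$, split it by halving its sides as evenly as possible. The final rectangles form $\Pi$, and (i) holds.

A tile produced by $h$ splittings has sides $\Theta(2^{-h}p)$, and $h=O(\log p)$. It lies within distance $O(2^{-h}p+\tau)$ of the lines $x+y=\pm p/2$, so such tiles have total density $O(2^{-h}+\tau/p)$. The entropy of $\Pi$ is therefore at most $\sum_hO\bigl((h+1)(2^{-h}+\tau/p)\bigr)=O(1)$.

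Call a point \emph{inner} if all its translates in $\Z^2$ by $\{-\tau,\dots,\tau\}^2$ lie in its own tile. In $\Pi'$, let the inner points of each tile form one part, and let every other point be a part by itself. Then (ii) holds. The points that are not inner have density
\[
\zeta\le\sum_hO\bigl((2^{-h}+\tau/p)\min\{1,2^h\tau/p\}\bigr)=O(\tau\log p/p).
\]
The entropy of $\Pi'$ exceeds that of $\Pi$ by at most $\log2+2\zeta\log p=O(1)$.
\end{proof}

Applying $\Pi$ in each of the $N$ coordinates partitions $L^2$ into \emph{boxes}, and applying $\Pi'$ partitions it into \emph{cells}. Each box is a product $I\times J$ with $I,J\subseteq L$. A box or cell is \emph{large} if its density in $L^2$ is at least $e^{-CN}$. There are at most $e^{CN}$ large boxes and at most $e^{CN}$ large cells. By Markov's inequality, the box of a uniformly random point of $L^2$ is large with probability at least $1-C_0/C$, and the same holds for its cell.

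\subsection{Candidates}

Let $V_1,\dots,V_r$ be disjoint copies of $L^{\LL}\times W^{\Sy}$, so that $\abs{V_i}=n_0$. A \emph{candidate} $x$ consists of
\begin{itemize}
\item a \emph{twist} $u\in L$ with $u[\beta]\in\Code$ for every block $\beta$;
\item \emph{long data} $(\xi^f,\eta^f)\in L^2$ for every layer $f$;
\item \emph{short data} $(\xi^\sigma,\eta^\sigma,z^\sigma)\in W^3$ for every system $\sigma$.
\end{itemize}
There are $n_0^2/\pi$ candidates, where $\pi=\abs{W}^{-\abs{\Sy}}\abs{\Code}^{-\ell}$. The vertex $x_i\in V_i$ of a candidate has the following coordinates, for a layer $f$ and for a system $\sigma=(g,f,T,j)$:
\[
x_i^f=\begin{cases}\xi^f+\alpha_i^f\eta^f+u&\text{if }i=\max f,\\ \xi^f+\alpha_i^f\eta^f&\text{otherwise,}\end{cases}
\qquad
x_i^\sigma=\begin{cases}z^\sigma&\text{if }i\in g,\\ \xi^\sigma+\alpha_i^f\eta^\sigma&\text{otherwise.}\end{cases}
\]
The twist can be read off from a blue pair, or from any three vertices. Indeed, if $g=\{a,b\}$ is blue with $a<b$, and if $T$ is a triple with $i\in T$, then
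\begin{equation}\label{twist}
x_b^g-x_a^g=u,\qquad\qquad \sum_{c\in T}\lambda_cx_c^{\{i\}}=\lambda_iu,
\end{equation}
where the $\lambda_c$ are those of the layer $\{i\}$.

For each system $\sigma=(g,f,T,j)$ choose the following objects, all uniformly and independently: a linear map $A_\sigma:W\to L$, vectors $\rho_\sigma,\rho'_\sigma\in L$, functions $\theta_c^\sigma:W^2\to L$ for $c\in T$, and a function $\phi_\sigma:W^3\to[0,1]$. For a candidate $x$ and $c\in T$, put
\[
w_c^\sigma=\lambda_c\bigl(M^jx_c^f+A_\sigma x_c^\sigma+\rho_\sigma+\alpha_c\rho'_\sigma\bigr)\in L.
\]
This vector depends on $x$ only through the vertex $x_c$. Define $\bar w_c^\sigma$ by the same formula with $\xi^f+\alpha_c\eta^f$ in place of $x_c^f$. It depends on $x$ only through $\xi^f,\eta^f,\xi^\sigma,\eta^\sigma$. By \eqref{line},
\begin{equation}\label{wbar}
\sum_{c\in T}\bar w_c^\sigma=0,\qquad w_c^\sigma-\bar w_c^\sigma=\begin{cases}\lambda_cM^ju&\text{if }c=\max f,\\0&\text{otherwise.}\end{cases}
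\end{equation}
The entries of $\lambda_cM^ju$ are at most $\tau$ in absolute value. Let $P_c^\sigma=I_c^\sigma\times J_c^\sigma$ be the box containing $(w_c^\sigma,w_{c'}^\sigma)$, and let $\bar P_c^\sigma$ be the cell containing $(\bar w_c^\sigma,\bar w_{c'}^\sigma)$.

We now give $x$ a \emph{label} $h_\beta(x)$ for every block $\beta$.
\begin{itemize}
\item For a system $\sigma$, the label $h_\sigma(x)$ lists the three cells $\bar P_c^\sigma$.
\item The label $h_{g,c}(x)$ lists $x_c^\sigma$ for all systems $\sigma$, and $\Lambda x_c^f$ for all layers $f$. For each system $\sigma$ owned by $g$ it also lists $z^\sigma$, together with the box $P_c^\sigma$ if $c$ belongs to the triple of $\sigma$.
\end{itemize}
By \eqref{sizes}, each block has at most $e^{C'N}$ possible labels in which all boxes and cells are large. For every block $\beta$ choose a uniformly random injection $E_\beta$ from this set of labels to $\Code$. Also choose a random set $U$ containing each possible twist independently with probability
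\[
\nu=r^{-2}2^{-\abs{\Sy}-\ell-2}.
\]
All these choices are independent of each other and of the earlier ones.

\begin{defn}
A candidate $x$ is \emph{accepted} if every system $\sigma=(g,f,T,j)$ satisfies
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.5em]
\item $P_c^\sigma$ and $\bar P_c^\sigma$ are large for all $c\in T$,
\item $\theta_c^\sigma(z^\sigma,x_c^\sigma)\in J_c^\sigma$ for all $c\in T$,
\item $\phi_\sigma(\xi^\sigma,\eta^\sigma,z^\sigma)\le\bigl(\abs{W}\prod_{c\in T}\dens J_c^\sigma\bigr)^{-1}$,
\end{enumerate}
and if moreover
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.5em,start=4]
\item $u\in U$, and $u[\beta]=E_\beta(h_\beta(x))$ for every block $\beta$.
\end{enumerate}
\end{defn}

Condition (A3) only serves to equalize probabilities. Condition (A2) says that $P_c^\sigma$ is the box containing $(w_c^\sigma,\theta_c^\sigma(z^\sigma,x_c^\sigma))$. Consequently, for accepted candidates,
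\begin{equation}\label{local}
h_{g,c}(x)\text{ is determined by $x_c$ and the values $z^\sigma$ of the systems owned by $g$.}
\end{equation}

\begin{lem}\label{determined}
Accepted candidates with the same twist have the same labels and the same short data. Two accepted candidates are equal if they share three vertices, or if they share a red pair and have the same twist.
\end{lem}
\begin{proof}
By (A4) the twist determines the labels. For $\sigma=(g,f,T,j)$, the labels $h_{g,c}$ with $c\in T$ list $z^\sigma$ and the three values $\xi^\sigma+\alpha_c\eta^\sigma$, so they determine the short data. Given the twist, the long data in layer $f$ are determined by any two vertices whose indices do not form $f$. A red pair is such a pair for every $f$. Three vertices contain such a pair for every $f$, and they also determine the twist by \eqref{twist}.
\end{proof}

We identify an accepted candidate $x$ with the set $\{x_1,\dots,x_r\}$, and let $\G$ be the hypergraph of accepted candidates. Lemma~\ref{determined} gives (b).

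\subsection{Counting hyperedges}

Consider the three integer-valued functions
\[
G_1(x,y)=x^2,\qquad G_2(x,y)=xy,\qquad G_3(x,y)=p\,k(x,y)\,x
\]
on $\Fp^2$, where $k(x,y)$ is the carry of the tile containing $(x,y)$, or $0$ if this tile is a single point. They are at most $p^2$ in absolute value. Call a candidate \emph{typical} if, for every system $\sigma$, every $c$ in its triple and every $G\in\{G_1,G_2,G_3\}$, the sum of $G$ over the $N$ coordinates of $(w_c^\sigma,w_{c'}^\sigma)$ is within $p^2M\sqrt N$ of $N$ times the average of $G$. Call an accepted candidate \emph{isolated} if it shares no red pair with another accepted candidate.

\begin{lem}\label{count}
For some outcome of the random choices, at least $\nu n_0^2/4$ candidates are accepted, typical and isolated.
\end{lem}
\begin{proof}
Fix a candidate $x$. Because of $\rho_\sigma$ and $\rho'_\sigma$, each of the pairs $(w_c^\sigma,w_{c'}^\sigma)$ and $(\bar w_c^\sigma,\bar w_{c'}^\sigma)$ is uniform in $L^2$, even conditionally on $A_\sigma$. So (A1) fails for some system with probability at most $6\abs{\Sy}C_0/C=1/4$. By Chebyshev's inequality, $x$ fails to be typical with probability $O(M^{-2})$.

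Condition on values of all $A_\sigma,\rho_\sigma,\rho'_\sigma$ for which $x$ is typical and (A1) holds. The bound in (A3) is then at most $1$ by \eqref{sizes}, so (A2) and (A3) hold for a given system with probability exactly $1/\abs{W}$. Hence $x$ is accepted with conditional probability $\nu\pi$. It follows that the expected number of typical accepted candidates is at least $\nu n_0^2/2$.

Next we bound the probability that $x$ is accepted but not isolated. Fix a red pair $\{i_1,i_2\}$ and a twist $\tilde u\ne u$; by Lemma~\ref{determined} we need not consider $\tilde u=u$. Let $\tilde x$ range over the candidates with twist $\tilde u$ whose vertices in $V_{i_1}$ and $V_{i_2}$ are those of $x$. The long data of $\tilde x$ are determined. For each system separately there are $\abs{W}$ choices of short data, one of which agrees with $x$. Let $\Ev_\sigma$ be the event that both $x$ and $\tilde x$ satisfy (A1)--(A3) for $\sigma=(g,f,T,j)$. We always have $\Pr(\Ev_\sigma)\le1/\abs{W}$, and we claim that
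\begin{equation}\label{pairwise}
\Pr(\Ev_\sigma)\le1/\abs{W}^2\quad\text{if the short data of $x$ and $\tilde x$ differ at $\sigma$.}
\end{equation}

To prove this, omit $\sigma$ from the notation and condition on $A,\rho,\rho'$. The two candidates evaluate $\phi$ at different arguments. If they also evaluate each $\theta_c$ at different arguments, then \eqref{pairwise} follows from independence. This is the case when $i_1,i_2\notin g$, since then $\tilde z\ne z$.

Otherwise we may assume that $i_1\in g$ and $i_2\notin g$, as $g$ is blue. Then $\tilde z=z$ and $\tilde\eta\ne\eta$, and the second arguments of $\theta_c$ differ by $(\alpha_c-\alpha_{i_2})(\tilde\eta-\eta)$. The only case left is that $\alpha_c=\alpha_{i_2}$ for one, necessarily unique, $c\in T$. In this case the conditional probability of $\Ev_\sigma$ is at most
\begin{equation}\label{ratio}
\frac1{\abs{W}^2}\cdot\frac{\dens(J_c\cap\tilde J_c)}{\dens J_c\cdot\dens\tilde J_c}.
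\end{equation}
We average this over $A,\rho,\rho'$. The vector $\tilde w_c-w_c$ is not random, while $\tilde w_{c'}-w_{c'}$ is a fixed vector plus a nonzero multiple of $A(\tilde\eta-\eta)$. Since $(w_c,w_{c'})$ is independent of $A$, the vector $\tilde w_{c'}$ is uniform given $w_c$, $w_{c'}$ and $\tilde w_c$. So, given these three vectors, the possible sets $\tilde J_c$ partition $L$, and each occurs with probability equal to its density. The second factor of \eqref{ratio} therefore has mean $1$, which proves \eqref{pairwise}.

The events $\Ev_\sigma$ are independent, and $\Ev_\sigma$ involves no short data except those at $\sigma$. Summing over all $\tilde x$ with twist $\tilde u$, we get
\[
\sum_{\tilde x}\Pr\Bigl(\bigcap_\sigma\Ev_\sigma\Bigr)\le(2/\abs{W})^{\abs{\Sy}}.
\]
Now expose the injections and $U$. Whatever the labels are, $E_\beta$ takes the required values for both candidates with probability at most $1/\abs{\Code}$, and with probability at most $1/(\abs{\Code}(\abs{\Code}-1))$ if $\tilde u[\beta]\ne u[\beta]$. These bounds sum to $2/\abs{\Code}$ over the choices of $\tilde u[\beta]$. Both twists lie in $U$ with probability $\nu^2$. Summing over $\tilde u$ and over the red pairs, we find that $x$ is accepted but not isolated with probability at most
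\[
r^2\nu^22^{\abs{\Sy}+\ell}\pi=\nu\pi/4.
\]
So the expected number of such candidates is at most $\nu n_0^2/4$, and the lemma follows.
\end{proof}

Fix an outcome as in Lemma~\ref{count}. Consider the following $\Fp$-valued functions of a candidate $x$ with twist $u$:
\begin{equation}\label{tests}
\gamma\ip{x_i^f[\beta]}{u[\beta]}\qquad\text{and}\qquad\bigl\langle x_i^f,\lfloor\gamma w_c^\sigma/\Delta\rfloor\bigr\rangle.
\end{equation}
Here $i,f,\beta,\sigma$ are arbitrary, $c$ lies in the triple of $\sigma$, and $\lfloor\gamma w_c^\sigma/\Delta\rfloor$ is computed coordinatewise over the reals. The number of these functions does not depend on $n$. Divide $\Fp$ into $O(1/\varepsilon)$ intervals of length at most $\varepsilon p$. By the pigeonhole principle, there is a set $\h$ of $\Omega(n^2)$ accepted, typical and isolated candidates such that
\begin{equation}\label{homog}
\abs{\Phi(x)-\Phi(y)}\le\varepsilon p\quad\text{for all $x,y\in\h$ and every function $\Phi$ in \eqref{tests}.}
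\end{equation}
This defines $\h$. Property (a) holds because its members are isolated.

\section{Cliques in the shadow --- Proof of Theorem~\ref{rigid}(c)}\label{cliques}

We compare labels by means of the following lemma, which is our version of the argument of \cite{FLNRRS}.

\begin{lem}\label{compare}
Let $x\in\h$ have twist $u$, let $\beta$ be a block and $f$ a layer, and let $I\subset[r]$ have at most three elements. Suppose that hyperedges $y(i)\in\h$, $i\in I$, all have the same label $h$ at $\beta$, and that
\[
\sum_{i\in I}\mu_i\,y(i)_i^f=\sum_{i\in I}\mu_i\,x_i^f=\mu u
\]
for some nonzero integers $\mu_i,\mu$ of absolute value less than $r$. Then $h=h_\beta(x)$.
\end{lem}
\begin{proof}
Let $v=E_\beta(h)$, and let $\Phi_i$ be the first function in \eqref{tests}. Since $v$ and $u[\beta]$ have the same norm,
\[
\sum_{i\in I}\mu_i\bigl(\Phi_i(x)-\Phi_i(y(i))\bigr)\equiv\gamma\mu\ip{u[\beta]}{u[\beta]-v}=\tfrac12\gamma\mu\norm{u[\beta]-v}^2\pmod p.
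\]
The integer on the right has absolute value at most $\gamma rQ^2N/2<p/2$. By \eqref{homog}, its absolute value is therefore at most $3r\varepsilon p<\gamma m/2$. Lemma~\ref{code} gives $v=u[\beta]$, and $E_\beta$ is injective.
\end{proof}

Now take a $7$-clique in $\Gamma(\h)$ with a blue pair. Write its vertices as $v_i\in V_i$ for $i\in g\cup S$, where $g=\{a,b\}$ is blue, $a<b$ and $\abs{S}=5$. Let $x\in\h$ contain $v_a$ and $v_b$, and let $u$ be its twist. We will change the long data of $x$ to obtain an accepted candidate containing all $v_c$ with $c\in S$.

\begin{claim}\label{step1}
Let $c\in S$, and let $y\in\h$ contain $v_a$ and $v_c$. Then $h_{g,c}(y)=h_{g,c}(x)$. In particular, $v_c^\sigma=x_c^\sigma$ for every system $\sigma$, and $\Lambda v_c^f=\Lambda x_c^f$ for every layer $f$.
\end{claim}
\begin{proof}
Let $y'\in\h$ contain $v_b$ and $v_c$. If $g$ owns $\sigma$, then $v_a^\sigma=v_b^\sigma$, so $y$ and $y'$ have the same $z^\sigma$. By \eqref{local}, $h_{g,c}(y)=h_{g,c}(y')$. Also $(y')_b^g-y_a^g=x_b^g-x_a^g=u$ by \eqref{twist}. Now apply Lemma~\ref{compare}.
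\end{proof}

\begin{claim}\label{step2}
If $f$ is a layer and $T\subset S$ is proper for $f$, then $\delta=\sum_{c\in T}\lambda_c(v_c^f-x_c^f)$ is zero.
\end{claim}
\begin{proof}
Claim~\ref{step1} gives $\Lambda\delta=0$. By Lemma~\ref{hash}, it suffices to show that $\norm{M^j\delta}^2\le\Delta^2N$ for each $j$. Let $\sigma=(g,f,T,j)$. For $c\in T$, let $w_c$ and $\hat w_c$ be the values of $w_c^\sigma$ at the vertices $x_c$ and $v_c$ respectively, regarded as integer vectors. In the rest of this proof we calculate over the integers.

By \eqref{wbar} we can write $\sum_cw_c=pk+t$, where $k\in\Z^N$ and $t$ is $u$ multiplied by an integer of absolute value at most $r\Delta$. Put $D=\sum_c\hat w_c-pk$. Since $v_c^\sigma=x_c^\sigma$, we have
\[
D-t=\sum_{c\in T}(\hat w_c-w_c)\equiv M^j\delta\pmod p.
\]
So it is enough to prove that $\norm{D-t}^2\le\Delta^2N$.

We first compare $\norm{D}$ with $\norm{t}$. We have
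\[
\norm{D}^2=\sum_{c\in T}\Bigl(\norm{\hat w_c}^2+2\ip{\hat w_c}{\hat w_{c'}}-2p\ip{k}{\hat w_c}\Bigr)+p^2\norm{k}^2,
\]
and $\norm{t}^2$ is the same expression with $w$ in place of $\hat w$. The vertices $v_c$ and $v_{c'}$ lie in a typical candidate, and $x$ is typical. Using $G_1$ and $G_2$, we see that the first two terms in the bracket change by $O(p^2M\sqrt N)$ when $\hat w$ is replaced by $w$.

For the third term, take $y\in\h$ containing $v_a$ and $v_c$. By Claim~\ref{step1}, $x$ and $y$ have the same box $P_c^\sigma$, that is, the same tile in every coordinate. Where this tile is a single point, $\hat w_c$ and $w_c$ agree. Where it is not, its carry equals the corresponding entry of $k$. This follows from Lemma~\ref{tiles}(i), because the entries of $w_c+w_{c'}-pk=t-w_{c''}$ have absolute value less than $p/2+\tau$. Hence $p\ip{k}{\hat w_c-w_c}$ is exactly the difference between the sums of $G_3$ for $y$ and for $x$, and so it is $O(p^2M\sqrt N)$ as well. By \eqref{sizes},
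\begin{equation}\label{norms}
\norm{D}^2=\norm{t}^2+o(\Delta^2N).
\end{equation}

Next we bound $\ip{u}{D-t}$. Let $\psi_c=\lfloor\gamma\hat w_c/\Delta\rfloor-\lfloor\gamma w_c/\Delta\rfloor$. Let $\Phi_a$ and $\Phi_b$ be the functions of the second kind in \eqref{tests} with layer $g$, system $\sigma$, index $c$, and $i=a,b$. With $y$ as above and $y'\in\h$ containing $v_b$ and $v_c$, equation \eqref{twist} gives
\[
\ip{u}{\psi_c}\equiv\bigl(\Phi_b(y')-\Phi_a(y)\bigr)-\bigl(\Phi_b(x)-\Phi_a(x)\bigr)\pmod p.
\]
By \eqref{homog}, the integer $Z=\sum_c\ip{u}{\psi_c}$ is within $6\varepsilon p$ of a multiple of $p$. On the other hand,
\[
Z=\frac\gamma\Delta\ip{u}{D-t}+O(N).
\]
From $\norm{t}\le\tau\sqrt N$ and \eqref{norms} we get $\norm{D-t}\le3\tau\sqrt N$. Thus $\abs{Z}\le3\gamma rQ^2N+O(N)<p/2$, and it follows that $\abs{Z}\le6\varepsilon p$. Therefore
\[
\abs{\ip{u}{D-t}}\le7\varepsilon p\Delta/\gamma\le150\varepsilon rQ^2\Delta N.
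\]
Combining this with \eqref{norms}, we obtain
\[
\norm{D-t}^2=\norm{D}^2-\norm{t}^2-2\ip{t}{D-t}\le\bigl(o(1)+300\varepsilon r^2Q^2\bigr)\Delta^2N\le\Delta^2N.\qedhere
\]
\end{proof}

For a layer $f$, fix two indices in $S\setminus f$. Together with any third index in $S$ they form a proper triple. By Claim~\ref{step2} and \eqref{line}, there are $\xi^f_0,\eta^f_0\in L$ such that
\[
v_c^f-x_c^f=\xi_0^f+\alpha_c^f\eta_0^f\qquad\text{for all }c\in S.
\]
By Claim~\ref{step1}, $\Lambda\xi_0^f=\Lambda\eta_0^f=0$. Let $x^*$ be the candidate obtained from $x$ by adding $(\xi_0^f,\eta_0^f)$ to the long data in each layer $f$, keeping the twist and the short data. Using Claim~\ref{step1} for the short coordinates, we have
\begin{equation}\label{star}
x^*_c=v_c\quad(c\in S),\qquad\qquad\Lambda(x^*)_i^f=\Lambda x_i^f\quad(i\in[r],\ f\in\LL).
\end{equation}
It remains to show that $x^*$ is accepted. This involves every system, including those whose triples lie outside the clique.

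\begin{claim}\label{step3}
For every system $\sigma$, we have $h_\sigma(x^*)=h_\sigma(x)$.
\end{claim}
\begin{proof}
Let $\sigma=(g',f,T,j)$. Recall that $h_\sigma$ depends only on $\xi^f,\eta^f,\xi^\sigma,\eta^\sigma$.

Suppose first that $S$ contains a triple $I$ disjoint from $g'\cup\{\max f\}$. For $c\in I$, choose $y(c)\in\h$ containing $v_c$ and $v_{c'}$, where $c'$ is the next element of $I$. Any two vertices with indices in $I$ determine $\xi^f,\eta^f,\xi^\sigma,\eta^\sigma$, whatever the twist is. Since $y(c)$ shares two such vertices with $x^*$, we get $h_\sigma(y(c))=h_\sigma(x^*)$ for every $c\in I$. Fix $i\in I$. By \eqref{twist}, applied to $x^*$ and to $x$,
\[
\sum_{c\in I}\lambda_c\,y(c)_c^{\{i\}}=\sum_{c\in I}\lambda_c\,(x^*)_c^{\{i\}}=\lambda_iu=\sum_{c\in I}\lambda_c\,x_c^{\{i\}}.
\]
Lemma~\ref{compare} now gives $h_\sigma(x^*)=h_\sigma(x)$.

If there is no such triple, then $\abs{S}=5$ forces $g'\subset S$ and $\max f\notin g'$. Choose $y\in\h$ containing the two vertices of the clique indexed by $g'$. These vertices belong to $x^*$ and form a blue pair, so $y$ has twist $u$ by \eqref{twist}. By Lemma~\ref{determined}, $y$ has the same labels and short data as $x$, and hence the same short data as $x^*$. As $\max f\notin g'$, the two vertices also determine $\xi^f$ and $\eta^f$. Thus $h_\sigma(x^*)=h_\sigma(y)=h_\sigma(x)$.
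\end{proof}

By Claim~\ref{step3}, $x^*$ and $x$ have the same cells $\bar P_c^\sigma$. They have the same twist, so by \eqref{wbar} and Lemma~\ref{tiles}(ii) they also have the same boxes $P_c^\sigma$. Conditions (A1)--(A3) involve only the cells, the boxes and the short data, so they hold for $x^*$. By \eqref{star}, the labels $h_{g',c}$ of the two candidates agree as well, for all $g'$ and $c$. So (A4) holds for $x^*$.

Therefore $x^*$ is a hyperedge of $\G$, and it contains $v_c$ for every $c\in S$. This proves (c) and completes the proof of Theorem~\ref{rigid}.\qed

\end{document}
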